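\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{RR}{Reduction Rule}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\EDP}{\textsc{EDP}}
\newcommand{\VDP}{\textsc{VDP}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Oh}{\mathcal{O}}

\title{Simple Kernels for the Disjoint Paths Problem on Split Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \textsc{Edge-Disjoint Paths} (\EDP) and \textsc{Vertex-Disjoint Paths}
(\VDP) problems, $k$ given pairs of vertices of a graph must be joined by
paths that are edge-disjoint or internally vertex-disjoint, respectively.
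Chaudhary, Gahlawat, W{\l}odarczyk, and Zehavi [IPEC 2023] proved that \EDP\
on split graphs has a kernel with $\Oh(k^{2.75})$ vertices. We give a short
proof of their theorem, based on one application of Menger's theorem. It
yields the stronger bound of $\Oh(k^2)$ vertices and edges. We also derive
their $4k$ vertex kernel for \VDP\ on split graphs directly from K\H{o}nig's
theorem.
\end{abstract}

\section{Introduction}

Disjoint paths problems ask whether $k$ connections can be routed through a
network without competing for its edges (\EDP) or for its vertices (\VDP).
Robertson and Seymour~\cite{RS} showed that both problems are fixed-parameter
tractable with respect to $k$. Polynomial kernels are harder to come by: on
general graphs, \VDP\ has none unless
$\mathsf{NP}\subseteq\mathsf{coNP}/\mathsf{poly}$~\cite{BTY}.

Split graphs are more favorable. Heggernes et al.~\cite{HHLS} proved that both
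problems remain $\mathsf{NP}$-complete on this class, but have kernels with
$\Oh(k^3)$ vertices for \EDP\ and $\Oh(k^2)$ vertices for \VDP. Chaudhary et
al.~\cite{CGWZ} lowered these bounds to $\Oh(k^{2.75})$ and $4k$. To our
knowledge, these are the best previous bounds, and no simpler proofs of them
have appeared. The first bound is the main technical result of~\cite{CGWZ},
and it is the main subject of this paper.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Problem} & \textbf{Heggernes et al.} & \textbf{Chaudhary et al.}
 & \textbf{This paper}\\
\hline
\EDP & $\Oh(k^3)$ & $\Oh(k^{2.75})$ & $6k^2+3k$ [Theorem~\ref{T:edp}]\\
\VDP & $\Oh(k^2)$ & $4k$ & $4k$ [Theorem~\ref{T:vdp}]\\
\hline
\end{tabular}
\caption{Number of vertices in kernels on split graphs.}
\end{table}

\subsection{Our Contribution}

Our main result implies the $\Oh(k^{2.75})$ vertex kernel
of~\cite[Theorem~2]{CGWZ}.

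\begin{theorem}\label{T:edp}
On split graphs, \EDP\ has a kernel with at most $6k^2+3k$ vertices and
$\Oh(k^2)$ edges.
\end{theorem}

The proof in~\cite{CGWZ} begins by running the cubic kernel of~\cite{HHLS}.
It then shows, by a case analysis of crossing chords, that every path of a
minimum solution has length $\Oh(\sqrt{k})$. Finally, it labels the clique
vertices as rich or poor by a marking procedure, reroutes paths between rich
vertices, and counts the neighbors of poor ones. We use none of these steps.
We show instead that, in any graph, an edge at a vertex $x$ can be deleted if
some maximum flow from $x$ to the terminals avoids it. Such a flow uses at
most $2k$ edges at $x$. So every clique vertex needs at most $2k$ neighbors
outside the clique, and the kernel follows.

The \VDP\ kernel of~\cite{CGWZ} rests on a matching-based preprocessing step,
three reduction rules, and the kernel of Yang et al.~\cite{YSLG} for instances
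in which no two pairs share a terminal. In a separate section, we obtain it
from a single maximum matching.

\begin{theorem}[\cite{CGWZ}]\label{T:vdp}
On split graphs, \VDP\ has a kernel with at most $4k$ vertices.
\end{theorem}

Both proofs rely only on the textbook facts stated in Section~\ref{S:prelim}.

\subsection{Brief Survey of Related Works}

The idea of separating a vertex of high degree from the terminals by a minimum
cut, and routing paths through that vertex, is not ours. We take it from the
elimination of high-degree vertices in the \EDP\ algorithm of Kawarabayashi
and Kobayashi~\cite{KK}. Lemma~\ref{L:edge} puts this idea in a form that
deletes one edge of our choice. This form keeps the graph simple and split,
and so it can serve as a kernelization rule. The fact that a large clique
makes \EDP\ easy is due to~\cite{HHLS} and was sharpened in~\cite{CGWZ}. Our
Lemma~\ref{L:clique} is a weaker version of it with a shorter proof.

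For \VDP, matchings are used in~\cite{HHLS,CGWZ} to handle repeated pairs
inside the clique. We use one matching for all pairs, and our exchange
argument is the one behind crown reductions~\cite{CFJ}. Kernels for other
subclasses of chordal graphs appear in~\cite{AJKL,CGWZ} and are not revisited
here.

\subsection{Organization of the paper}

Section~\ref{S:prelim} fixes the terminology. Sections~\ref{S:edp}
and~\ref{S:vdp} prove Theorems~\ref{T:edp} and~\ref{T:vdp}, independently of
each other. Section~\ref{S:conclusion} closes with a question.

\section{Preliminaries}\label{S:prelim}

\subsection{Graph Notations}

We write $[k]=\{1,\dots,k\}$. Input graphs are simple and undirected. The
neighborhood of a vertex $v$ is $N(v)$. For a vertex set $A$, the subgraph
induced by $A$ is $G[A]$, and $\delta(A)$ is the set of edges with exactly one
endpoint in $A$. A graph is \emph{split} if its vertices can be partitioned
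into a clique $C$ and an independent set $I$. Such a partition can be found in
polynomial time~\cite{HS}, and we fix one at the outset. We use two classical
theorems; see, for example,~\cite{Sch}.

\begin{proposition}[Menger]\label{P:menger}
Let $x$ and $z$ be distinct vertices of a multigraph, and let $\Q$ be a
largest family of pairwise edge-disjoint $(x,z)$-paths. Then
$|\delta(A)|=|\Q|$ for some vertex set $A$ with $x\in A$ and $z\notin A$.
Such a family $\Q$ can be computed in polynomial time.
\end{proposition}

\begin{proposition}[K\H{o}nig]\label{P:konig}
If $M$ is a maximum matching of a bipartite graph, then the graph has a vertex
cover of size $|M|$. Such a matching can be computed in polynomial time.
\end{proposition}

\subsection{Problem Statements}

An instance $(G,\X,k)$ consists of a graph $G$ and a list
$\X=((s_1,t_1),\dots,(s_k,t_k))$ of $k\ge1$ pairs of vertices with
$s_i\ne t_i$. These vertices are the \emph{terminals}. As in~\cite{CGWZ},
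pairs may share terminals and may be repeated. The task is to decide whether
there are paths $P_1,\dots,P_k$, with $P_i$ joining $s_i$ to $t_i$, such that:
\begin{itemize}
\item for \EDP, no edge lies on two of the paths;
\item for \VDP, the paths are distinct, and no internal vertex of one path
lies on another.
\end{itemize}
Such a family of paths is a \emph{solution}.

\subsection{Parameterized Complexity}

Two instances are \emph{equivalent} if they have the same answer. A
\emph{kernel} is a polynomial-time algorithm that returns an equivalent
instance of size bounded in terms of $k$; here the returned graph must again
be split. As usual, an algorithm that finds the answer returns a constant-size
instance with that answer. A reduction rule is \emph{safe} if it preserves the
answer.

\section{Kernelization Results on \EDP}\label{S:edp}

We first dispose of split graphs with a large clique.

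\begin{lemma}\label{L:clique}
Let $(G,\X,k)$ be an instance of \EDP, where $G$ has a split partition $(C,I)$
with $|C|\ge 3k$. It is a Yes-instance if and only if the degree of each
$v\in I$ is at least the number of occurrences of $v$ in $\X$.
\end{lemma}

\begin{proof}
The condition is necessary, since the paths ending at $v$ use different edges
at $v$. Suppose that it holds. For each occurrence of a terminal $v\in I$,
reserve a different edge from $v$ to $C$, and call its endpoint in $C$ the
\emph{entry} of that occurrence. An occurrence of a terminal in $C$ is its own
entry. Let $s_i'$ and $t_i'$ be the entries of the $i$-th pair.

There are at most $2k$ entries, so $C$ contains distinct vertices
$w_1,\dots,w_k$ that are not entries. Join $s_i'$ to $t_i'$ by the path
$(s_i',w_i,t_i')$, or by a one-vertex path if $s_i'=t_i'$. Every edge of the
$i$-th path joins $w_i$ to an entry, so these paths are pairwise
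edge-disjoint. Extending them by the reserved edges gives a solution.
\end{proof}

\subsection{An Irrelevant Edge}

In this subsection, $G$ is an arbitrary graph. Let $G^+$ be the multigraph
obtained from $G$ by adding a vertex $z$ and, for each $i\in[k]$, two new
edges $zs_i$ and $zt_i$. Parallel edges are kept, so $z$ has degree $2k$.

\medskip
\noindent\textbf{Overview.}
Take a minimum cut between a vertex $x$ and $z$, and let $A$ be the side
containing $x$. A maximum flow gives each edge of the cut a private route to
$x$ inside $A$. A solution path that enters and leaves $A$ can follow the two
corresponding routes, which meet at $x$. Hence no other edge inside $A$ is
needed.

\begin{lemma}\label{L:edge}
Let $(G,\X,k)$ be an instance of \EDP, let $x\in V(G)$, and let $\Q$ be a
largest family of pairwise edge-disjoint $(x,z)$-paths in $G^+$. If
$e\in E(G)$ is incident with $x$ and lies on no path of $\Q$, then $(G,\X,k)$
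and $(G-e,\X,k)$ are equivalent.
\end{lemma}

\begin{proof}
Let $A$ be the set given by Proposition~\ref{P:menger} in $G^+$, so that
$x\in A\subseteq V(G)$ and $|\delta(A)|=|\Q|$. Every path of $\Q$ meets
$\delta(A)$. Hence every path of $\Q$ contains exactly one edge of
$\delta(A)$, and every $f\in\delta(A)$ lies on exactly one path of $\Q$. Let
$R_f$ be the part of that path that precedes $f$. It runs inside $G[A]$ from
$x$ to the endpoint of $f$ in $A$, and it may be a single vertex. The paths
$R_f$ are pairwise edge-disjoint and avoid $e$. Moreover, $e\notin\delta(A)$
because $\Q$ avoids $e$. Since $x\in A$, it follows that $e$ is an edge of
$G[A]$.

A solution in $G-e$ is also a solution in $G$. Conversely, let
$P_1,\dots,P_k$ be a solution in $G$. Close each $P_i$ into a cycle $D_i$ of
$G^+$ using the two new edges of the $i$-th pair. These cycles are pairwise
edge-disjoint. If $D_i$ avoids $A$, leave it unchanged. Otherwise, traverse
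$D_i$ starting from $z$. Let $f$ be the edge by which it first enters $A$, and
let $g$ be the edge by which it last leaves $A$. Replace the part strictly
between $f$ and $g$ by the walk that follows $R_f$ backwards to $x$ and then
follows $R_g$. In both cases, dropping the two edges at $z$ leaves an
$(s_i,t_i)$-walk $W_i$ in $G$.

Each edge of $W_i$ that is not in $G[A]$ belongs to $D_i$. Each edge of $W_i$
that is in $G[A]$ belongs to $R_h$ for some $h\in\delta(A)\cap E(D_i)$.
Therefore the walks $W_i$ are pairwise edge-disjoint and avoid $e$. Choosing
an $(s_i,t_i)$-path within each $W_i$ gives a solution in $G-e$.
\end{proof}

\subsection{A Quadratic Vertex Kernel for Split Graphs}

Let $(G,\X,k)$ be an instance of \EDP, where $G$ has a split partition
$(C,I)$. We apply the following rules exhaustively, always choosing the first
one that applies.

\begin{RR}\label{RR:clique}
If $|C|\ge3k$, decide the instance by Lemma~\ref{L:clique}.
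\end{RR}

\begin{RR}\label{RR:edge}
If some $x\in C$ has more than $2k$ neighbors in $I$, compute a largest family
$\Q$ of pairwise edge-disjoint $(x,z)$-paths in $G^+$. Delete one edge between
$x$ and $I$ that lies on no path of $\Q$.
\end{RR}

\begin{RR}\label{RR:isolated}
Suppose that $v\in I$ is isolated. If $v$ is a terminal, answer No. Otherwise,
delete $v$.
\end{RR}

\begin{proof}[Proof of Theorem~\ref{T:edp}]
The edge required by Rule~\ref{RR:edge} exists: $|\Q|\le2k$ because $z$ has
degree $2k$, and each path of $\Q$ uses exactly one edge at $x$.
Rules~\ref{RR:clique} and~\ref{RR:edge} are safe by Lemmas~\ref{L:clique}
and~\ref{L:edge}, and Rule~\ref{RR:isolated} is plainly safe. No rule changes
$k$ or $G[C]$, so the graph remains split. Each application takes polynomial
time and either stops the algorithm or deletes an edge or a vertex. Thus the
total running time is polynomial.

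When no rule applies, we have $|C|<3k$, each vertex of $C$ has at most $2k$
neighbors in $I$, and each vertex of $I$ has a neighbor in $C$. Hence
\[
|V(G)|\le |C|+2k|C|<6k^2+3k
\qquad\text{and}\qquad
|E(G)|\le\binom{|C|}{2}+2k|C|=\Oh(k^2).\qedhere
\]
\end{proof}

\section{Kernelization Results on \VDP}\label{S:vdp}

Let $(G,\X,k)$ be an instance of \VDP, where $G$ has a split partition
$(C,I)$, and let $T$ be the set of terminals. In a solution, every internal
vertex of a path lies outside $T$.

\medskip
\noindent\textbf{Overview.}
Each pair has to choose at most two non-terminal vertices. We represent these
choices by at most $2k$ slots, match the slots to vertices, and keep only the
terminals and the matched vertices.

\medskip
For each edge $st$ of $G$ such that $\{s,t\}$ occurs as a pair in $\X$, select
one index $i$ with $\{s_i,t_i\}=\{s,t\}$ and call it \emph{direct}.

\begin{definition}[Slots and Assignments]
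Every index $i$ that is not direct receives one or two \emph{slots}, each with
a list of vertices.
\begin{itemize}
\item If $s_i,t_i\in C$, there is one slot, with list
$(N(s_i)\cap N(t_i))\setminus T$.
\item Otherwise, there is one slot for each $v\in\{s_i,t_i\}\cap I$, with list
$N(v)\setminus T\subseteq C$.
\end{itemize}
Let $S$ be the set of all slots. An \emph{assignment} is a map $\varphi$ that
sends each slot to a vertex of its list, and sends slots of different indices
to different vertices.
\end{definition}

\begin{lemma}\label{L:slots}
If $(G,\X,k)$ has a solution, then an assignment exists. Conversely, if
$\varphi$ is an assignment, then there is a solution in $G[T\cup\varphi(S)]$.
\end{lemma}

\begin{proof}
Take a solution. We may assume that $P_i$ is the edge $s_it_i$ for each direct
index $i$: if another path equals this edge, swap it with $P_i$, and otherwise
replace $P_i$ by the edge. Since the paths are distinct, $P_i$ now has an
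internal vertex for every index $i$ that is not direct.

Consider such an index. Suppose first that $s_i,t_i\in C$. Then $P_i$ either
has an internal vertex in $C$ or, since $I$ is independent, has exactly one
internal vertex. In both cases, some internal vertex is adjacent to $s_i$ and
$t_i$, and we give it to the slot of $i$. If $s_i$ or $t_i$ lies in $I$, we
give the slot of each such endpoint its neighbor on $P_i$. The slots of $i$
receive only internal vertices of $P_i$, so this is an assignment.

Conversely, let $\varphi$ be an assignment. Route each direct index along its
edge. Route each other index $i$ from $s_i$ to $t_i$ through the one or two
vertices assigned to its slots. The required edges exist by the definition of
the lists and because $C$ is a clique. The direct indices use distinct edges.
The other paths have nonempty, pairwise disjoint sets of internal vertices
outside $T$. So these paths form a solution.
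\end{proof}

Let $H$ be the bipartite graph with sides $S$ and $V(G)\setminus T$ in which
each slot is adjacent to the vertices of its list. The following rule is
applied once.

\begin{RR}\label{RR:matching}
Compute a maximum matching $M$ of $H$, and let $W$ be the set of vertices of
$V(G)\setminus T$ that it saturates. Replace $G$ by $G[T\cup W]$.
\end{RR}

\begin{proof}[Proof of Theorem~\ref{T:vdp}]
The rule takes polynomial time and returns a split graph with
$|T|+|W|\le|T|+|S|\le4k$ vertices. A solution in this graph is a solution in
$G$.

Conversely, suppose that $G$ has a solution, and let $\varphi$ be an
assignment given by Lemma~\ref{L:slots}. By Proposition~\ref{P:konig}, $H$ has
a vertex cover $K$ with $|K|=|M|$. Thus $K$ consists of exactly one endpoint
of each edge of $M$. For a slot $\sigma$, define
\[
\varphi'(\sigma)=
\begin{cases}
\text{the partner of $\sigma$ in $M$} & \text{if }\sigma\in K,\\
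\varphi(\sigma) & \text{if }\sigma\notin K.
\end{cases}
\]
The values of the first kind are pairwise distinct and lie in $W\setminus K$.
The values of the second kind lie in $K$, because $K$ covers the edge between
$\sigma$ and $\varphi(\sigma)$, and hence they lie in $W\cap K$. So $\varphi'$
is an assignment with $\varphi'(S)\subseteq W$. By Lemma~\ref{L:slots},
$G[T\cup W]$ has a solution.
\end{proof}

\section{Conclusion}\label{S:conclusion}

On split graphs, Menger's theorem gives a quadratic kernel for \EDP, and
K\H{o}nig's theorem gives the $4k$ vertex kernel for \VDP. The \EDP\ kernel
uses the edges inside the clique only to bound the size of the clique, so
there may be room for improvement.

\begin{question}
Does \EDP\ on split graphs have a kernel with $\Oh(k^{2-\varepsilon})$
vertices for some $\varepsilon>0$?
\end{question}

\end{document}
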